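\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\hat{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{\textbf{Efficient Estimation of the Classification Parameter in the Change-Plane Cox Model with Many Covariates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the change-plane Cox model, a hyperplane with $q$ unknown coefficients defines a subgroup that has its own covariate effect. The existing theory keeps $q$ fixed, concerns maximizers of nonconcave criteria, and does not determine the best attainable precision for the hyperplane. This study determines that precision exactly when $q\to\infty$ and $q/n\to0$. First, it constructs a polynomial-time estimator whose error is asymptotically Gaussian, with a covariance matrix that solves an explicit fixed-point equation. Second, it shows that this estimator is locally asymptotically minimax, including the constant, for both quadratic loss and the probability of misclassification. The covariates may be discrete and dependent, and the baseline hazard and the censoring distribution are unknown. The regression parameter can be estimated as precisely as if the subgroup were known whenever $q=o(n/\sqrt{\log n})$.
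\end{abstract}

\section{Introduction}

Change-plane models describe a population in which a covariate effect differs between the two sides of an unknown hyperplane. The fitted hyperplane is used as a rule for deciding who belongs to the subgroup. An analyst therefore needs to know how accurate that rule can be, how to compute it, and how uncertain each decision is.

This study answers these questions for survival data. Given covariates $W=(Z,U,V,X)\in\mathbb R^{p_1}\times\mathbb R^{p_2}\times\mathbb R\times\mathbb R^q$, the survival time $T^\circ$ has hazard
\begin{equation}\label{model}
\lambda(t|W)=\lambda_0(t)\exp\{Z'\beta_0+U'\gamma_01\{V+X'\psi_0\ge0\}\}.
\end{equation}
We call $(\beta,\gamma)$ the regression parameter and $\psi$ the classification parameter.

For fixed $q$, the convergence rates are understood. Pons (2003) treats a single threshold, and Wei and Kosorok (2018) prove consistency for a hyperplane. Deng et al.\ (2022) obtain the rate $n^{-1}$ and a limit of compound Poisson type for the maximizer of the partial likelihood, which is a step function of $\psi$. Takeishi (2021) smooths the indicator to ease computation, and proves a rate close to $n^{-1}$ for $\psi$ and asymptotic normality for $(\beta,\gamma)$. The smoothed criterion is still nonconcave and is maximized heuristically.

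More is known for uncensored outcomes. In fixed dimension, Seo and Linton (2007) and Mukherjee et al.\ (2023) obtain normal limits at rates slower than $n^{-1}$, and Kang et al.\ (2025) derive the nonnormal limit at the rate $n^{-1}$. Ohnishi and Li (2026) prove a Bernstein--von Mises theorem for a probit-gated mixture, in which the boundary retains a smoothing shift. Yu (2012) studies efficiency for a scalar threshold. For growing $q$, Mukherjee et al.\ (2022) obtain the rate $q/n$ up to a logarithmic factor for global minimizers of discontinuous criteria. To our knowledge, this literature has no efficiency bound for a hyperplane and no limit distribution for it in growing dimension.

We provide both when $q\to\infty$ and $q/n\to0$. The inverse Fisher information is replaced by the solution $\Gamma_n$ of
\begin{equation}\label{fixed}
\Gamma_n^{-1}=n\,\E\left[f_0J\,\frac{XX'}{(X'\Gamma_nX)^{1/2}}\right]
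\end{equation}
(Proposition \ref{p:bound}). Here $f_0$ is the conditional density of the index at the boundary, and $J$ is an explicit divergence between the censored survival laws of the two groups. We construct an estimator, computable in $nq^2(\log n)^{O(1)}$ operations without a starting value, whose error is asymptotically $N(0,\Gamma_n)$ (Propositions \ref{p:normal} and \ref{p:wald}). We then show that no estimator does better, even if it knows every other component of the model (Proposition \ref{p:minimax}). For example, if $(Z,U)$ and the censoring time are jointly independent of $(V,X)$, the local minimax probability of misclassifying a new subject is
\begin{equation}\label{simple}
(1+o(1))\sqrt{\frac2\pi}\,\frac{q}{n\,\E[J]},
\end{equation}
for every distribution of $(V,X)$ that satisfies our assumptions.

The results rest on three observations. First, smoothing causes no loss if it is applied to the likelihood with a Gaussian kernel and each subject's bandwidth equals the standard error of that subject's index. Equation (\ref{fixed}) expresses this balance. Second, one-step estimators cross-fitted recursively over subsets of folds remain Gaussian in high dimension. We prove this by Stein's method, without assuming that linear combinations of $X$ are nearly normal. Third, a scaling argument shows that one more subject carries information $q/n$ about $\psi$. This equals the predictive loss of our estimator, which forces the posterior distribution of the index to agree with our Gaussian approximation.

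The closest exact results concern the perceptron. Opper and Haussler (1991) predict the Bayes error $0.442\,q/n$ for noiseless labels and spherical covariates. Barbier et al.\ (2019) prove such formulas for a known link, designs with independent entries and $n/q$ fixed; see Aubin et al.\ (2020) for large $n/q$. Formally inserting noiseless labels into (\ref{simple}) recovers that constant. Amari (1993) derives the value $q/n$ for the predictive entropy of noiseless classifiers in fixed dimension, and Haussler et al.\ (1994) relate information gain to prediction error. These works do not cover dependent non-Gaussian designs in growing dimension or unknown infinite-dimensional nuisance parameters.

Section 2 defines the estimator, and Section 3 gives the assumptions and the efficiency bound. Section 4 derives the asymptotic distribution, Section 5 proves optimality, and Section 6 concludes. The propositions are proved in Appendix A.1 and the lemmas in Appendix A.2.

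\section{Model and Estimator}

Let $C$ be a censoring time. We observe $n$ independent copies of $O=(T,\delta,W)$, where $T:=\min\{T^\circ,C\}$ and $\delta:=1\{T^\circ\le C\}$. The distribution and $q$ may depend on $n$, while $p_1$, $p_2$ and the end of follow-up $\tau$ are fixed. Write $\xi:=(\beta,\gamma)$, $\theta:=(\xi,\psi)$, $\Lambda_0(t):=\int_0^t\lambda_0$, and
\[
\ve:=q/n,\qquad G(\psi):=1\{V+X'\psi\ge0\},\qquad \eta(W,\theta):=Z'\beta+U'\gamma G(\psi).
\]
Put $G:=G(\psi_0)$, $S:=V+X'\psi_0$ and $R:=(Z,U,X,C)$. Let $f(\cdot|R)$ be the conditional density of $S$, and let $f_0:=f(0|R)$.

For $l\in\{0,1\}$, set $\mu_l:=\exp(Z'\beta_0+lU'\gamma_0)$. Let $P_l$ be the law of $(T,\delta)$ given $R$ under the hazard $\lambda_0\mu_l$, with expectation $E_l$. The likelihood ratio of the two groups is
\begin{equation}\label{L}
L:=dP_1/dP_0=\exp\{\delta U'\gamma_0-\Lambda_0(T)(\mu_1-\mu_0)\}.
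\end{equation}
With $\Phi$ and $\varphi$ the standard normal distribution function and density, define
\[
\chi(x):=\int\frac{(x-1)^2\varphi(t)^2}{1+(x-1)\Phi(t)}\,dt,\qquad J:=E_0\chi(L),\qquad \mc H(\Gamma):=\E\left[\frac{f_0JXX'}{(X'\Gamma X)^{1/2}}\right].
\]

The estimator depends on an integer $K$ and on the bound $B$ in Section 3. Divide the sample into five auxiliary folds and $K$ main folds $I_1,\dots,I_K$, each of size $m:=\lfloor n/(K+5)\rfloor$. The first two steps use a multiple of the score of Prentice (1978),
\[
\varrho(O;\xi,\Lambda,\psi):=U'\gamma\left[(1+\delta)\exp\{-\Lambda(T)e^{\eta(W,\theta)}\}-1\right].
\]

\medskip\noindent\underline{Step 1: a consistent estimator.}
Consider all $(\xi,\Lambda)$ with $\|\beta\|,\|\gamma\|\le B$ and $\Lambda$ nondecreasing and $B$-Lipschitz on $[0,\tau]$, $\Lambda(0)=0$. Take a net of this set with mesh $1/\log\log n$, using the supremum norm for $\Lambda$. It has $(\log n)^{O(1)}$ points. For each point, start from $\psi=0$ and pass through the first auxiliary fold. At subject $i$, add $(mq)^{-1/2}X_i\varrho(O_i;\xi,\Lambda,\psi)$ to $\psi$ and project onto $\{\|\psi\|\le B\}$. The average of the $m$ values at which $\varrho$ was evaluated, together with $\xi$, is a candidate for $\theta$.

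Group the second auxiliary fold into pairs, and let $\bar\theta=(\bar\xi,\bar\psi)$ be the candidate with the largest partial likelihood stratified by pairs. Let $\bar\Lambda$ be the Breslow estimator at $\bar\theta$ from the third auxiliary fold, truncated at $B\tau$. Define $\hat L$ by inserting $(\bar\xi,\bar\Lambda)$ into (\ref{L}).

\medskip\noindent\underline{Step 2: localization.}
Let $\alpha_0,r_0>0$ and $\vartheta\in(0,1)$ be the constants chosen in the proof of Lemma \ref{l:local}. Put $r_j:=r_0\vartheta^j$, and let $j_*$ be the first $j$ with $r_j\le K^3\ve$. From the fourth auxiliary fold take disjoint blocks of sizes $m_j:=\lfloor(1-\vartheta^{1/2})m\vartheta^{(j_*-j)/2}\rfloor$, $0\le j<j_*$. Set $\psi^0:=\bar\psi$,
\[
\psi^{j+1}:=\psi^j+\frac{\alpha_0}{m_j}\sum_{i\in\text{block }j}X_i\,\varrho(O_i;\bar\xi,\bar\Lambda,\psi^j)1\{|V_i+X_i'\psi^j|\le Kr_j\},\qquad\widetilde\psi:=\psi^{j_*}.
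\]

\noindent\underline{Step 3: bandwidth matrices.}
Summing over the fifth auxiliary fold, define
\[
\hat{\mc H}(\Gamma):=\frac1{m\sqrt\ve}\sum_i1\{-\sqrt\ve\le V_i+X_i'\widetilde\psi<0\}\frac{\chi(\hat L_i)X_iX_i'}{(X_i'\Gamma X_i)^{1/2}}.
\]
Set $\hat\Gamma^{(0)}:=K^{2K}qn^{-2}I$ and $\hat\Gamma^{(t)}:=\{tm\hat{\mc H}(\hat\Gamma^{(t-1)})\}^{-1}$ for $1\le t\le K$. If an inverse does not exist, the output is arbitrary.

\medskip\noindent\underline{Step 4: recursive cross-fitting.}
The smoothed log likelihood of fold $I_k$ is
\[
l_k(\psi;\Gamma):=\sum_{i\in I_k}\log\left\{1+(\hat L_i-1)\Phi\left(\frac{V_i+X_i'\psi}{(X_i'\Gamma X_i)^{1/2}}\right)\right\}.
\]
Draw an independent $\zeta\sim N(0,I)$ and set $\psi_\emptyset:=\widetilde\psi+(\hat\Gamma^{(0)})^{1/2}\zeta$. For $A\subset\{1,\dots,K\}$ with $|A|=t\ge1$, define
\begin{equation}\label{rec}
\psi_A:=\sum_{k\in A}\left\{t^{-1}\psi_{A\setminus k}+\hat\Gamma^{(t)}\nabla_\psi l_k(\psi_{A\setminus k};\hat\Gamma^{(t-1)})\right\}.
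\end{equation}
The estimators are $\hat\psi_n:=\psi_{\{1,\dots,K\}}$ and $\hat\Gamma_n:=\hat\Gamma^{(K)}$.

\medskip
Thus $\psi_A$ is an average of one-step estimators, each started from the estimator that omits the fold in use. If $K\le\log\log n$ and evaluating a scalar function counts as one operation, the total cost is $nq^2(\log n)^{O(1)}$.

Several ingredients are borrowed. Steps 1 and 2 adapt noise-corrected perceptron updates (Bylander, 1994) and localization to a band (Awasthi et al., 2017; Zhang et al., 2020). Step 4 uses cross-fitting (Chernozhukov et al., 2018) to implement the cavity idea behind mean-field and message passing algorithms (Opper and Winther, 2000; Rangan, 2011), where Gaussian-smoothed likelihoods also appear.

We use the following notation. The Euclidean and operator norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\|x\|_\infty$ is the largest absolute coordinate of $x$. For a random vector and $p<\infty$, $\|Y\|_p:=(\E\|Y\|^p)^{1/p}$. The letter $a$ denotes a unit vector. Positive constants $c$ and $\mc C$, and those implicit in $\asymp$, depend only on $(B,\tau,p_1,p_2)$. For positive definite matrices,
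\[
d(\Gamma_1,\Gamma_2):=\min\{t\ge0:e^{-t}\Gamma_2\preceq\Gamma_1\preceq e^t\Gamma_2\}
\]
is the Thompson metric, which is complete.

\section{The Efficiency Bound}

The following conditions hold with a constant $B\ge1$ that does not depend on $n$.

\begin{assumption}\label{a:surv}
(a) Given $W$, the variables $T^\circ$ and $C$ are independent, $C\le\tau$, and $\PP(C=\tau|W)\ge1/B$. (b) $\lambda_0\le B$ and $\Lambda_0(\tau)\ge1/B$. (c) The norms of $Z$, $U$, $\beta_0$, $\gamma_0$ and $\psi_0$ are at most $B$.
\end{assumption}

\begin{assumption}\label{a:cov}
(a) $\E\exp\{(a'X)^2/B^2\}\le2$ for all unit $a$, and $q/B\le\|X\|^2\le Bq$ a.s. (b) The density $f(\cdot|R)$ is bounded by $B$ and is $B$-Lipschitz. (c) With $\widetilde Z:=(Z',U'G)'$,
\[
\E[f_0(U'\gamma_0)^2\Lambda_0(C)XX']\succeq I/B,\qquad\Var(\widetilde Z)\succeq I/B.
\]
\end{assumption}

\begin{assumption}\label{a:dim}
$q\to\infty$ and $q/n\to0$.
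\end{assumption}

Assumption \ref{a:cov}(a) allows an intercept, discrete covariates and dependence among the coordinates of $X$. The variables $Z$, $U$ and $C$ may depend on $X$, and $Z$ and $U$ may share coordinates with it. Assumption \ref{a:cov}(b) requires the one continuous covariate $V$ to be excluded from $Z$ and $U$. Parts (b) and (c) are dimension-free analogues of Assumptions 6, 7(a) and 8 of Takeishi (2021). We assume neither sparsity nor a large support for $V$, and $q$ may diverge arbitrarily slowly.

\begin{proposition}\label{p:bound}
Under Assumptions \ref{a:surv} and \ref{a:cov}, equation (\ref{fixed}) has a unique positive definite solution $\Gamma_n$. It satisfies $cqn^{-2}I\preceq\Gamma_n\preceq\mc Cqn^{-2}I$ and
\begin{equation}\label{trace}
\E[f_0J(X'\Gamma_nX)^{1/2}]=q/n.
\end{equation}
\end{proposition}

The scale of the error is therefore $q/n$ for the whole vector and $\sqrt q/n$ for a coordinate. The corresponding misclassification probability is
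\[
\mc R_n:=\sqrt{2/\pi}\;\E[f_0(X'\Gamma_nX)^{1/2}].
\]
If $(Z,U,C)$ is independent of $(V,X)$, then (\ref{trace}) reduces $\mc R_n$ to (\ref{simple}). For small $\gamma_0$, expanding $\chi$ shows that this is close to $2\sqrt2\,q/(n\E[\delta(U'\gamma_0)^2])$. When $U$ is a treatment indicator, the denominator is $\gamma_0^2$ times the expected number of events among the treated.

\section{Asymptotic Distribution of the Estimator}

Let $\mc F$ be the class of twice differentiable $F:\mathbb R^q\to\mathbb R$ with
\[
\|\nabla F\|\le1,\qquad\|\nabla^2F\|\le1,\qquad\|\nabla^2F(x)-\nabla^2F(y)\|\le\sqrt q\,\|x-y\|_\infty.
\]
It contains every function whose first three derivatives have operator norm at most one.

\begin{proposition}\label{p:normal}
Let Assumptions \ref{a:surv}--\ref{a:dim} hold. There is a sequence $\bar K_n\to\infty$ with $\bar K_n\le\log\log n$, depending only on $(B,\tau,p_1,p_2)$ and the sequence $q$, such that if $K\to\infty$ and $K\le\bar K_n$, then $d(\hat\Gamma_n,\Gamma_n)=o_p(1)$ and
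\[
\sup_{F\in\mc F,\,|F|\le1}\left|\E F\big(\ve^{-1}(\hat\psi_n-\psi_0)\big)-\E F\big(\ve^{-1}\Gamma_n^{1/2}\zeta\big)\right|\to0.
\]
The convergence is uniform over the models satisfying the assumptions.
\end{proposition}

The next result gives the consequences for inference. In it, $W$ belongs to a new subject. From here on, $\Omega$ is any sequence of nonrandom matrices with $0\preceq\Omega\preceq I$ and $\tr\Omega\ge q/B$.

\begin{proposition}\label{p:wald}
Under the conditions of Proposition \ref{p:normal}, and with the same uniformity,
\begin{align*}
(a)\quad&\E\sup_t\left|\PP\left(\frac{X'(\hat\psi_n-\psi_0)}{(X'\hat\Gamma_nX)^{1/2}}\le t\,\Big|\,X\right)-\Phi(t)\right|\to0,\\
(b)\quad&\frac1q\sum_{l=1}^q\sup_t\left|\PP\left(\frac{\hat\psi_{n,l}-\psi_{0,l}}{(\hat\Gamma_{n,ll})^{1/2}}\le t\right)-\Phi(t)\right|\to0,\\
(c)\quad&\frac{(\hat\psi_n-\psi_0)'\Omega(\hat\psi_n-\psi_0)}{\tr(\Omega\Gamma_n)}\to_p1,\qquad\frac{\PP(G(\hat\psi_n)\ne G\,|\,\hat\psi_n)}{\mc R_n}\to_p1.
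\end{align*}
\end{proposition}

By (a), the Wald interval for a subject's index $V+X'\psi_0$ has asymptotically exact coverage outside a set of covariate values of vanishing probability. By (b), the same holds for all but a vanishing fraction of the coefficients. We do not claim normality for every prespecified coefficient, such as the intercept.

For the regression parameter, we discard subjects near the estimated boundary. Let $\hat\xi_n$ be the ordinary Cox estimator with covariates $(Z',U'G(\widetilde\psi))'$, computed from the subjects in the main folds with $|V+X'\widetilde\psi|>K^4\ve\sqrt{\log n}$. Put
\[
\pi^{(j)}(t):=\E[1\{T\ge t\}e^{\eta(W,\theta_0)}\widetilde Z^{\otimes j}],\qquad\mc I_n:=\int_0^\tau\left(\pi^{(2)}-\pi^{(1)}\pi^{(1)\prime}/\pi^{(0)}\right)d\Lambda_0.
\]
This is the information matrix when $\psi_0$ is known.

\begin{proposition}\label{p:xi}
Under the conditions of Proposition \ref{p:normal}, if $K^4\ve\sqrt{\log n}\to0$, then $\sqrt n\,\mc I_n^{1/2}(\hat\xi_n-\xi_0)\to_dN(0,I)$.
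\end{proposition}

Such a $K$ exists whenever $q=o(n/\sqrt{\log n})$. In particular, the error in $\psi$ may be much larger than $n^{-1/2}$.

\section{Asymptotic Optimality}

Fix a sequence of models satisfying Assumptions \ref{a:surv}--\ref{a:dim}. Let $\PP_\psi$ be the model in which $\psi_0$ is replaced by $\psi$, while $\xi_0$, $\lambda_0$ and the law of $(V,R)$ are unchanged. Put $\mc B_M:=\{\psi:\|\psi-\psi_0\|\le M\ve\}$. The bound on misclassification requires the groups to be distinguishable all along the boundary, as in Assumption 7(b) of Takeishi (2021).

\begin{assumption}\label{a:sep}
$\E[f_0(U'\gamma_0)^2\Lambda_0(C)|X]\ge\E[f_0|X]/B$ a.s.
\end{assumption}

\begin{proposition}\label{p:minimax}
Let Assumptions \ref{a:surv}--\ref{a:dim} hold.\\
(a) With the infimum taken over all estimators,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\left|\inf_{\psi^*}\sup_{\psi\in\mc B_M}\frac{\E_\psi(\psi^*-\psi)'\Omega(\psi^*-\psi)}{\tr(\Omega\Gamma_n)}-1\right|=0.
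\]
(b) Let Assumption \ref{a:sep} also hold. With the infimum taken over all rules $G^*$ that classify a new subject from its covariates and the sample,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\left|\inf_{G^*}\sup_{\psi\in\mc B_M}\frac{\PP_\psi(G^*\ne G(\psi))}{\mc R_n}-1\right|=0.
\]
Both bounds are attained by $\hat\psi_n$, computed with $2B$ in place of $B$ and projected onto $\mc B_{2M}$. For large $M$, the projection leaves $\hat\psi_n$ unchanged with probability tending to one.
\end{proposition}

The competing procedures may be randomized, may use unlimited computation, and may depend on $\xi_0$, $\lambda_0$ and the law of $(V,R)$. The rule $G^*$ need not be a hyperplane. Hence neither the nuisance parameters nor the restriction to polynomial time has a first-order cost.

\section{Conclusion}

When the number of classification covariates diverges, the change-plane Cox model has an efficiency theory much like that of a regular model. There is an explicit covariance bound, a computable estimator that attains it, and Wald inference at the optimal rate. Smoothing is compatible with full efficiency once the bandwidth of subject $i$ is set to $(X_i'\Gamma_nX_i)^{1/2}$.

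The results are asymptotic. The tuning constants were chosen to simplify the proofs, and we have not studied finite-sample performance. A subgroup effect that tends to zero and a regression parameter of growing dimension are not covered.

\appendix
\section{Proofs}

We argue along an arbitrary sequence of models, which gives uniformity. We repeatedly use $\|\E[XY]\|=\sup_a\E[a'XY]$ and the sub-Gaussian moment bounds for $a'X$.

The ratio $L$ lies in $[c,\mc C]$. Since $E_0[\mu_0\Lambda_0(T)]=P_0(\delta=1)\asymp\Lambda_0(C)$,
\begin{equation}\label{Jsize}
J\asymp E_0(L-1)^2\asymp-E_0\log L=P_0(\delta=1)(e^{U'\gamma_0}-1-U'\gamma_0)\asymp(U'\gamma_0)^2\Lambda_0(C).
\end{equation}
Thus $cI\preceq\E[f_0JXX']\preceq\mc CI$, and $\E f_0\ge c$ by the Cauchy--Schwarz inequality. For $u=\psi-\psi_0$, the event $G(\psi)\ne G$ means that $S$ lies between $0$ and $-X'u$. Hence
\begin{equation}\label{wedge}
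\big|\PP(G(\psi)\ne G|R)-f_0|X'u|\big|\le B(X'u)^2.
\end{equation}

We measure errors in units of $\ve$. Define $\Gamma^{(t)}$ as in Step 3 with $\mc H$ in place of $\hat{\mc H}$, and put
\[
s:=S/\ve,\quad e_A:=(\psi_A-\psi_0)/\ve,\quad\Sigma_t:=\Gamma^{(t)}/\ve^2,\quad h_t:=(X'\Sigma_tX)^{1/2},\quad H_t:=\E[f_0JXX'/h_t].
\]
Then $tm\ve\Sigma_tH_{t-1}=I$. Similarly, let $\Sigma:=\Gamma_n/\ve^2$ and $h:=(X'\Sigma X)^{1/2}$. Define
\begin{gather*}
g_t(y):=\frac{\partial}{\partial y}\log\{1+(L-1)\Phi(y/h_t)\},\qquad\mc S_{t,k}(e):=\Sigma_t\sum_{i\in I_k}X_i\,g_{t-1,i}(s_i+X_i'e),\\
b_t(e):=\ve^{-1}\E[Xg_t(s+X'e)],\qquad Q_t(e):=\ve^{-1}\E[XX'g_t(s+X'e)^2],
\end{gather*}
where $g_{t,i}$ uses $(L_i,X_i)$. Let $\hat{\mc S}_{t,k}$ be the version with $\hat L$ and the matrices $\hat\Gamma^{(t)}$. Then (\ref{rec}) reads $e_A=\sum_{k\in A}\{e_{A\setminus k}/t+\hat{\mc S}_{t,k}(e_{A\setminus k})\}$. We compare it with the centered recursion
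\begin{equation}\label{ideal}
N_A:=\sum_{k\in A}\{\mc S_{t,k}(N_{A\setminus k})-m\ve\Sigma_tb_{t-1}(N_{A\setminus k})\},\qquad t=|A|,
\end{equation}
started from the vector $N_\emptyset$ of Lemma \ref{l:local}. Both $e_{A\setminus k}$ and $N_{A\setminus k}$ are computed without fold $I_k$. Finally, write
\[
\mc D(N,\Sigma):=\sup_{F\in\mc F}|\E F(N)-\E F(\Sigma^{1/2}\zeta)|.
\]
The constant implicit in $\lesssim$ may depend on $K$ and on the order of a moment. The constants $c$ and $\mc C$ never depend on $K$.

\subsection{Proofs of the Propositions}

\begin{proof}[Proof of Proposition \ref{p:bound}]
Equation (\ref{fixed}) is a weighted form of the $\ell_1$ equation of Lewis (1978), and we use the contraction argument of Cohen and Peng (2015). The map $\mc T(\Gamma):=\{n\mc H(\Gamma)\}^{-1}$ preserves the order $\preceq$ and is homogeneous of degree $1/2$. Hence it contracts $d$ by the factor $1/2$ and has a unique fixed point $\Gamma_n$. For $\Gamma=qn^{-2}I$ we have $X'\Gamma X\asymp\ve^2$, so $d(\Gamma_n,\Gamma)\le2d(\mc T(\Gamma),\Gamma)\le\mc C$. Multiplying (\ref{fixed}) by $\Gamma_n$ and taking traces gives (\ref{trace}).
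\end{proof}

\begin{proof}[Proof of Proposition \ref{p:normal}]
Keep $K$ fixed and large until part (c).

\underline{(a) The bandwidth matrices.}
Let $\sigma_0:=K^K$ and $\sigma_t^2:=\sigma_{t-1}n/(tm)$, so that $\sigma_t\ge1$. Since $\Gamma^{(t)}=(n/tm)\mc T(\Gamma^{(t-1)})$, homogeneity and contraction give $d(\Gamma^{(t)},\sigma_t^2\Gamma_n)\le\mc C2^{-t}$. Therefore
\begin{equation}\label{scale}
c\sigma_t^2q^{-1}I\preceq\Sigma_t\preceq\mc C\sigma_t^2q^{-1}I,\qquad h_t\asymp\sigma_t.
\end{equation}
For large $n$,
\[
0\le2\log\sigma_K\le2^{1-K}K\log K+\sum_{i=0}^{K-1}2^{-i}\log\frac{K+6}{K-i}\le\frac{\mc C}K.
\]
Thus $d(\Gamma^{(K)},\Gamma_n)\le\mc C/K$.

\underline{(b) Comparison of the two recursions.}
By Lemmas \ref{l:cons}--\ref{l:mat}, there are $\nu_n\to0$ and an event $\mc E\subset\mc E_0$, determined by the auxiliary folds, with $\PP(\mc E)\ge1-\mc C/K-o(1)$, on which $\sup|\hat L-L|\le\nu_n$ and $\max_td(\hat\Gamma^{(t)},\Gamma^{(t)})\le\nu_n$. On $\mc E$, the estimated version of $g_t$ satisfies $|\hat g_t(y)-g_t(y)|\lesssim\nu_n(1+|y|)^{-2}$.

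Condition on the auxiliary folds and fix $e,\tilde e$. The conditional density of $s$ is at most $B\ve$, and $\|X\|^2\le Bq$. Bounding the squared mean and the variance separately gives, on $\mc E$,
\[
\E\|\hat{\mc S}_{t,k}(e)-\mc S_{t,k}(e)\|^2\lesssim q^{-2}\{(m\ve)^2+m\ve q\}\nu_n^2\lesssim\nu_n^2.
\]
The derivative of $g_t$ satisfies $\int|\dot g_t|\le\mc C/\sigma_t$ and $\int\dot g_t^2\le\mc C/\sigma_t^3$. Also $\|\Sigma_t\|\le\mc C\sigma_{t-1}/(tm\ve)$ by (\ref{scale}). The same calculation gives
\[
\E\|\mc S_{t,k}(e)-\mc S_{t,k}(\tilde e)\|^2\le\mc C\|\Sigma_t\|^2\left\{\frac{(m\ve)^2}{\sigma_{t-1}^2}+\frac{m\ve q}{\sigma_{t-1}^3}\right\}\|e-\tilde e\|^2\le\frac{\mc CK}{t^2}\|e-\tilde e\|^2.
\]
Writing $e=e_{A\setminus k}$ and $N=N_{A\setminus k}$ in the $k$th summand, we have
\[
e_A-N_A=\sum_{k\in A}\left[\frac{e-N}t+\hat{\mc S}_{t,k}(e)-\mc S_{t,k}(N)+m\ve\Sigma_t\{H_{t-1}N+b_{t-1}(N)\}\right].
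\]
The last term tends to zero in $L_2$ by Lemmas \ref{l:lin}--\ref{l:stein}. Since fold $I_k$ is independent of $(e,N)$ and the auxiliary folds,
\[
\|(e_A-N_A)1_{\mc E}\|_2\le\mc C\sqrt K\max_{k\in A}\|(e_{A\setminus k}-N_{A\setminus k})1_{\mc E}\|_2+o(1).
\]
For $A=\{1,\dots,K\}$, Lemma \ref{l:local}(b) now yields
\begin{equation}\label{stab}
\limsup_n\|(e_A-N_A)1_{\mc E}\|_2\le(\mc C\sqrt K)^K(K^3e^{-cK^2}+K^{5-K}).
\end{equation}

\underline{(c) Conclusion.}
The right-hand side of (\ref{stab}) tends to zero as $K\to\infty$. Lemma \ref{l:stein} gives $\mc D(N_A,\Sigma_K)\to0$, and (a) gives $\|\Sigma_K^{1/2}-\Sigma^{1/2}\|_F\le\mc CK^{-1/2}$. The test functions are bounded and Lipschitz. Hence both assertions hold when $n\to\infty$ and then $K\to\infty$, with bounds that do not depend on the sequence of models. The same is true of $\PP(\mc E_0)\to1$. A diagonal choice of $\bar K_n$ makes all three statements hold for $K\to\infty$, $K\le\bar K_n$.
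\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wald}]
Let $F_0:\mathbb R\to\mathbb R$ be bounded with three bounded derivatives. For weights of absolute value at most one, the functions
\[
e\mapsto\E[w(R)F_0(X'e/h)],\qquad e\mapsto q^{-1}\sum_lw_lF_0\big(e_l/(\Sigma_{ll})^{1/2}\big)
\]
belong to a fixed multiple of $\mc F$. Apply Proposition \ref{p:normal}, taking each weight to be the sign of the corresponding difference of expectations. Approximating indicators of half-lines by finitely many $F_0$ proves (a) and (b) with $\Gamma_n$. It can be replaced by $\hat\Gamma_n$ because $d(\hat\Gamma_n,\Gamma_n)=o_p(1)$.

For (c), let $\Theta(e)$ be $(1+e'\Omega e)^{1/2}$ or $\E[f_0\{\alpha^2+(X'e)^2\}^{1/2}]$, with $\alpha>0$ fixed. Its first three derivatives are bounded. The Gaussian Poincar\'e inequality gives $\Var\Theta(\Sigma^{1/2}\zeta)=O(1/q)$. Proposition \ref{p:normal}, applied to $F_0\{\Theta(e)-\E\Theta(\Sigma^{1/2}\zeta)\}$, shows that $\Theta((\hat\psi_n-\psi_0)/\ve)-\E\Theta(\Sigma^{1/2}\zeta)=o_p(1)$. This proves the first claim, since $\tr(\Omega\Sigma)\asymp1$. The second follows from (\ref{wedge}) and $\mc R_n\asymp\ve$ on letting $\alpha\downarrow0$.
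\end{proof}

\begin{proof}[Proof of Proposition \ref{p:xi}]
Condition on the auxiliary folds and work on $\mc E_0$, where $\|\widetilde\psi-\psi_0\|\le K^3\ve$. A retained subject is misclassified only if $|X'(\widetilde\psi-\psi_0)|>K^4\ve\sqrt{\log n}$. The probability that this happens to any subject is at most $2n^{1-K^2/B^2}\to0$. We may therefore use the true covariates $\widetilde Z$.

Retention depends only on $W$ and has probability tending to one, and $Km/n\to1$. The score at $\xi_0$ is thus a martingale with bounded integrands. The risk-set averages approach the functions $\pi^{(j)}$ uniformly on $[0,\tau]$, because half-lines form a VC class. So the predictable variation and the observed information, divided by $n$, both equal $\mc I_n+o_p(1)$. Moreover, $\mc I_n\succeq c\Var(\widetilde Z)$, and the log partial likelihood is concave with third derivatives $O(n)$. The martingale central limit theorem and a Taylor expansion give the result, as in Andersen and Gill (1982).
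\end{proof}

\begin{proof}[Proof of Proposition \ref{p:minimax}]
\underline{(i) Upper bounds.}
Replacing $\psi_0$ by $\psi$ changes $f_0$ by at most $B|X'(\psi-\psi_0)|$. For fixed $M$ and large $n$, the models with $\psi\in\mc B_M$ therefore satisfy Assumptions \ref{a:surv} and \ref{a:cov} with $2B$. Their maps $\mc H$, and by contraction their values of $\Gamma_n$ and $\mc R_n$, agree up to factors $1+o(1)$. After projection the normalized losses are bounded, so Proposition \ref{p:wald}(c) gives the upper bounds.

\underline{(ii) The prior.}
For the lower bounds, reveal $C$ for every subject. Give $\psi$ the prior
\begin{equation}\label{prior}
\psi=\psi_0+\ve\rho q^{-1/2}\zeta_0,\qquad\zeta_0\sim N(0,I),
\end{equation}
where $\rho\ge1$ ranges over a fixed finite set. Let $\mc O_n$ denote the sample and any independent randomization. Let $\check\psi$ be the projection of $\hat\psi_n$ onto $\mc B_{2\rho+\mc C}$, with $\mc C$ large, and put $\check e:=(\check\psi-\psi)/\ve$. With probability tending to one, $\psi\in\mc B_{2\rho}$, $\check\psi=\hat\psi_n$ and $\|\check e\|\le\mc C$. Always $\|\check e\|\le2\rho+\mc C+\rho q^{-1/2}\|\zeta_0\|$. Hence $\check e$ obeys the Gaussian approximation of Proposition \ref{p:normal}, and
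\begin{equation}\label{mom}
\E\|\check e\|^4\le\mc C+o(1),\qquad\E[\check e'\Omega\check e]=\tr(\Omega\Sigma)+o(1),
\end{equation}
where $\mc C$ does not depend on $\rho$. Fix a small $\alpha>0$ and take $\rho=\rho_n$ from Lemma \ref{l:info}.

\underline{(iii) The predictive loss.}
For a new subject let $y:=(V+X'\check\psi)/\ve$, so that $G(\psi)=1\{X'\check e\le y\}$. Given $(\psi,\mc O_n,R)$, the density of $y$ is
\begin{equation}\label{ydens}
\ve\{f_0+O(\ve|y|+|X'(\check\psi-\psi_0)|)\}.
\end{equation}
Write $P_p:=pP_1+(1-p)P_0$, and note that $\KL(P_p\|P_{\tilde p})\asymp J(p-\tilde p)^2$. The function
\[
\Psi_3(R,\omega):=\int\KL(P_{1\{\omega\le y\}}\|P_{\Phi(y/h)})\,dy
\]
is $\mc C$-Lipschitz in $\omega$ and at most $\mc C(1+|\omega|)$. Approximate it by bounded smooth functions. Then (\ref{mom}), (\ref{ydens}) and the Gaussian approximation give
\[
\ve^{-1}\E\KL(P_{G(\psi)}\|P_{\Phi(y/h)})=\E[f_0\Psi_3(R,X'\check e)]+o(1)=\E\left[f_0h\int\iota(\Phi(t))dt\right]+o(1),
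\]
where $\iota(p):=p\KL(P_1\|P_p)+(1-p)\KL(P_0\|P_p)$. We have $\iota(0)=\iota(1)=0$ and $\ddot\iota(p)=-E_0[(L-1)^2/\{1+(L-1)p\}]$. Two integrations by parts yield
\[
\int\iota(\Phi(t))dt=-\int\dot\iota(\Phi(t))\,t\varphi(t)dt=-\int\ddot\iota(\Phi(t))\varphi(t)^2dt=J.
\]
By (\ref{trace}), $\E[f_0Jh]=1$. The predictive loss $\E\KL(P_{G(\psi)}\|P_{\Phi(y/h)})$ is therefore $(1+o(1))\ve$.

\underline{(iv) The posterior.}
Let $\Pi(y):=\PP(X'\check e\le y|\mc O_n,X)$. The predictive law of the new outcome is $P_{\Pi(y)}$. With $\mathrm I$ denoting mutual information,
\[
\E\KL(P_{G(\psi)}\|P_{\Phi(y/h)})=\mathrm I(\psi;O_{n+1}|\mc O_n)+\E\KL(P_{\Pi(y)}\|P_{\Phi(y/h)}).
\]
By (iii) and Lemma \ref{l:info}, the last term is at most $(\alpha+o(1))\ve$. Taking $y_0:=\alpha^{-1/3}$, we obtain
\begin{equation}\label{bvm}
\E\left[f_0J\int_{-y_0}^{y_0}\{\Pi(y)-\Phi(y/h)\}^2dy\right]\le\mc C\alpha+o(1).
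\end{equation}

\underline{(v) Quadratic loss.}
Let $e^*:=\E[\check e|\mc O_n]$, so that $X'e^*=\int\{\Phi(y/h)-\Pi(y)\}dy$. Use (\ref{bvm}) on $|y|\le y_0$, and Chebyshev's inequality and (\ref{mom}) elsewhere. This gives
\[
\E[f_0J|X'e^*|]\le\mc C(\sqrt{y_0\alpha}+1/y_0)+o(1)\le\mc C\alpha^{1/3}+o(1).
\]
For unit $a$, $\E[f_0J|X'a|]\ge(\E[f_0J(X'a)^2])^2/\E[f_0J|X'a|^3]\ge c$. Hence $\E\|e^*\|\le\mc C\alpha^{1/3}+o(1)$ and
\[
\E\|e^*\|^2\le(\E\|e^*\|\,\E\|e^*\|^3)^{1/2}\le\mc C\alpha^{1/6}+o(1).
\]
The Bayes risk divided by $\ve^2$ is $\E[\check e'\Omega\check e]-\E[e^{*\prime}\Omega e^*]\ge\tr(\Omega\Sigma)-\mc C\alpha^{1/6}-o(1)$.

Let $M\ge2\sup_n\rho_n$. Projecting an estimator onto $\mc B_M$ in the seminorm defined by $\Omega$ does not increase its loss for $\psi\in\mc B_M$. After projection, the event $\psi\notin\mc B_M$ contributes $o(\ve^2)$ to its average risk. Letting $\alpha\downarrow0$ proves (a).

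\underline{(vi) Misclassification.}
The integral in (\ref{bvm}) depends on $R$ only through $X$. By (\ref{Jsize}) and Assumption \ref{a:sep}, (\ref{bvm}) thus holds without the factor $J$. For any rule $G^*$,
\begin{align*}
\ve^{-1}\PP(G^*\ne G(\psi),|y|\le y_0)&\ge\E\left[f_0\int_{-y_0}^{y_0}\min\{\Pi(y),1-\Pi(y)\}dy\right]-o(1)\\
&\ge\E\left[f_0\int\Phi(-|y|/h)dy\right]-\mc C\alpha^{1/3}-o(1).
\end{align*}
The last expectation equals $\mc R_n/\ve$. Since $\PP(|y|\le y_0|\psi,\mc O_n)\le2By_0\ve$, the event $\psi\notin\mc B_M$ contributes $o(1)$ to the left-hand side. Letting $\alpha\downarrow0$ proves (b).
\end{proof}

\subsection{Auxiliary Results}

Assumptions \ref{a:surv}--\ref{a:dim} hold throughout. In Lemmas \ref{l:cons}--\ref{l:stein}, $K$ is fixed and sufficiently large.

\begin{lemma}\label{l:cons}
$\|\bar\theta-\theta_0\|+\sup_{t\le\tau}|\bar\Lambda(t)-\Lambda_0(t)|=o_p(1)$.
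\end{lemma}

\begin{proof}
\underline{(a) A good candidate exists.}
We have
\[
(1+\delta)e^{-\mu_l\Lambda_0(T)}-1=\delta e^{-\mu_l\Lambda_0(T)}-\int_0^T\mu_le^{-\mu_l\Lambda_0}d\Lambda_0.
\]
Its mean under $P_j$ is $(\mu_j-\mu_l)\int_0^Ce^{-(\mu_j+\mu_l)\Lambda_0}d\Lambda_0$. Hence
\begin{equation}\label{resid}
\E[\varrho(O;\xi_0,\Lambda_0,\psi)|V,R]=\kappa\{G-G(\psi)\},\qquad\kappa:=U'\gamma_0(\mu_1-\mu_0)\int_0^Ce^{-(\mu_0+\mu_1)\Lambda_0}d\Lambda_0\asymp J.
\end{equation}
For $u=\psi-\psi_0$ with $\|u\|\le2B$, it follows that
\[
-u'\E[X\varrho(O;\xi_0,\Lambda_0,\psi)]=\E[\kappa|X'u|1\{G(\psi)\ne G\}]\ge c\|u\|^2.
\]
For small $u$ the inequality follows from (\ref{wedge}). It extends to $\|u\|\le2B$ because the middle expression increases along rays.

At the net point nearest to $(\xi_0,\Lambda_0)$, the function $\varrho$ is within $\mc C/\log\log n$ of its true version. The errors $u_i$ of the iterates satisfy $\|u_{i+1}\|^2\le\|u_i\|^2+2(mq)^{-1/2}u_i'X_i\varrho+\mc C/m$. Taking expectations and summing gives $m^{-1}\sum_i\E\|u_i\|^2\le\mc C(\sqrt{q/m}+1/\log\log n)$. This candidate is therefore consistent.

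\underline{(b) Selection.}
For fixed $\theta$ put $\Delta_\theta:=\eta(W,\theta)-\eta(W,\theta_0)$. Given the covariates of a pair, member $i$ fails while the other is at risk with probability
\[
e^{\eta(W_i,\theta_0)}\int_0^\tau\PP(T_1\ge t|W_1)\PP(T_2\ge t|W_2)d\Lambda_0(t).
\]
The integral lies in $[c,\mc C]$ and is common to both members. The pair's contribution is thus a correctly specified logistic log likelihood with bounded log odds. Its expected shortfall at $\theta$, relative to $\theta_0$, is of the order of $\Var\Delta_\theta$. Hoeffding's inequality over the $(\log n)^{O(1)}$ candidates, with (a) and (\ref{wedge}), gives $\Var\Delta_\theta=o_p(1)$ at $\theta=\bar\theta$.

\underline{(c) Identification.}
Let $z:=|X'u|$ and $\ell:=\min\{z,f_0/(2B)\}\ge cf_0z/(1+z)$. Given $R$, $G(\psi)$ is constant on $\{|S|<z\}$. Hence $\Delta_\theta$ takes two values that differ by $U'\gamma_0$ on $\{-\ell<S<0\}$ and $\{0\le S<\ell\}$. Each event has conditional probability at least $f_0\ell/2$, so
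\[
\Var\Delta_\theta\ge\E[(U'\gamma_0)^2f_0\ell]/4\ge c\,\E[(f_0J)^2z/(1+z)].
\]
By the Cauchy--Schwarz inequality,
\[
c\|u\|^4\le(\E[f_0Jz^2])^2\le\mc C\Var(\Delta_\theta)\E[z^3(1+z)]\le\mc C\Var(\Delta_\theta)\|u\|^3.
\]
Thus $\|u\|\le\mc C\Var\Delta_\theta$. Also $\|\xi-\xi_0\|^2/B\le\Var\{\widetilde Z'(\xi-\xi_0)\}\le2\Var\Delta_\theta+\mc C\|u\|$. So $\bar\theta$ is consistent.

\underline{(d) The baseline hazard.}
With probability tending to one, the Breslow denominators exceed $cm$ on $[0,\tau]$. Replacing $\bar\theta$ by $\theta_0$ changes them by at most $\mc C\sum_i|\Delta_{\bar\theta}(W_i)|=o_p(m)$. At $\theta_0$, the error of the Breslow estimator, stopped when the denominator falls below $cm$, is a martingale with variance $O(1/m)$. Doob's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:local}
There are an event $\mc E_0$ determined by the first four auxiliary folds, and a vector $N_\emptyset$ determined by these folds and $\zeta$, such that:\\
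(a) $\PP(\mc E_0)\ge1-\mc C/K-o(1)$, and $\|\widetilde\psi-\psi_0\|\le K^3\ve$ on $\mc E_0$;\\
(b) $\|(e_\emptyset-N_\emptyset)1_{\mc E_0}\|_2\le\mc C(K^3e^{-cK^2}+K^{5-K})+o(1)$;\\
(c) $\mc D(N_\emptyset,\Sigma_0)\to0$, and $\|N_\emptyset\|_p\lesssim1$ for every $p$.
\end{lemma}

\begin{proof}
\underline{Part (a).}
Choose $\nu_n\to0$ such that the error in Lemma \ref{l:cons} is at most $\nu_n$ with probability tending to one, and work on that event. The matrix $\mc A:=\E[f_0\kappa XX']$ has eigenvalues in $[c,\mc C]$. Choose $\alpha_0$ and $\vartheta$, depending only on these bounds, with $\|I-\alpha_0\mc A\|\le\vartheta^2$.

Put $u_j:=\psi^j-\psi_0$. Given $R$, the subjects in the band who are misclassified by $\psi^j$ have $S$ in an interval of length $\min\{|X'u_j|,Kr_j\}$, at distance at most $|X'u_j|$ from zero. If $\|u_j\|\le r_j$, then (\ref{resid}) and Assumption \ref{a:cov} give
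\begin{equation}\label{lin}
u_{j+1}=(I-\alpha_0\mc A)u_j+\Xi_j+\text{remainder},\qquad\|\text{remainder}\|\le\mc Cr_j(r_j+e^{-cK^2}+K\nu_n).
\end{equation}
Here $\Xi_j$ is the update minus its conditional mean. The three remainder terms come from the variation of $f$, the event $|X'u_j|>Kr_j$, and the nuisance error.

Whatever the past, the band has probability at most $2BKr_j$ given $R$. So the conditional covariance of $\Xi_j$ is at most $\mc CKr_jm_j^{-1}I$. Choose $r_0$ so that, for large $K$ and $n$, the remainder is at most $(\vartheta-\vartheta^2)r_j/2$. By Chebyshev's inequality, the probability that $\|\Xi_j\|>(\vartheta-\vartheta^2)r_j/2$ for some $j$ is at most
\[
\sum_j\frac{\mc CKq}{m_jr_j}\le\frac{\mc CKq}{mr_{j_*}}\le\frac{\mc C}K.
\]
Let $\mc E_0$ be the event that this does not occur and that the error in Lemma \ref{l:cons} is at most $\nu_n$. On $\mc E_0$, induction gives $\|u_j\|\le r_j$ for all $j$.

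\underline{Part (b).}
On the whole probability space, define $\mc M:=\ve^{-1}\sum_j(I-\alpha_0\mc A)^{j_*-1-j}\Xi_j$. Iterating (\ref{lin}) and using $j_*r_{j_*}^2=o(\ve)$ gives
\[
\|\ve^{-1}(\widetilde\psi-\psi_0)-\mc M\|\le\mc CK^3e^{-cK^2}+o(1)\quad\text{on }\mc E_0.
\]
Write $\mc M=\sum_i\upsilon_i$ as a martingale with one increment per subject. Its predictable covariance satisfies
\[
\langle\mc M\rangle\preceq\mc C\ve^{-2}\sum_j\vartheta^{4(j_*-j)}Kr_jm_j^{-1}I\preceq\mc CK^5q^{-1}I.
\]
Since $\Sigma_0=K^{2K}q^{-1}I$, we can define $N_\emptyset:=\mc M+(\Sigma_0-\langle\mc M\rangle)^{1/2}\zeta$. Part (b) follows from $\|(\Sigma_0-\langle\mc M\rangle)^{1/2}-\Sigma_0^{1/2}\|\le\mc CK^{5-K}q^{-1/2}$.

\underline{Part (c).}
We use Lindeberg's method for martingales, as in Bolthausen (1982). Let $\mc M_i$ be the partial sums. For $F\in\mc F$, consider $\E F(\mc M_i+(\Sigma_0-\langle\mc M\rangle_i)^{1/2}\zeta)$. Passing from $i$ to $i-1$ replaces $\upsilon_i$ by a conditionally Gaussian vector with the same first two conditional moments. The remainder in the second-order expansion of $F$ along $\upsilon$ is at most $\sqrt q\|\upsilon\|^2\|\upsilon\|_\infty\le q^{5/6}\sum_l|\upsilon_l|^3$.

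For a subject in block $j=j_*-k$ and $p\ge2$, the conditional moments obey
\[
\E|a'\upsilon_i|^p\lesssim r_j(\vartheta^{3k/2}/q)^p,\qquad m_jr_j\lesssim q\vartheta^{-k/2}.
\]
The Gaussian replacement obeys the same bound by Jensen's inequality. Hence
\[
\mc D(N_\emptyset,\Sigma_0)\lesssim q^{11/6}\sum_kq^{-2}\vartheta^{4k}\lesssim q^{-1/6}.
\]
Rosenthal's inequality within each block gives $\|a'\mc M\|_p\lesssim q^{-1/2}\sum_k\vartheta^{5k/4}$, and so $\|N_\emptyset\|_p\lesssim1$.
\end{proof}

\begin{lemma}\label{l:mat}
$\max_{t\le K}d(\hat\Gamma^{(t)},\Gamma^{(t)})1_{\mc E_0}=o_p(1)$.
\end{lemma}

\begin{proof}
Condition on the first four auxiliary folds and work on $\mc E_0$. We have $\ve a'\hat{\mc H}(\Gamma^{(t)})a=(m\sqrt\ve)^{-1}\sum_iY_i$, where $Y$ is the band indicator times $\chi(\hat L)(a'X)^2/h_t$. Replacing the band by $\{-\sqrt\ve\le S<0\}$, $\hat L$ by $L$, and $f$ by $f_0$ shows that
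\[
|\ve^{-1/2}\E Y-a'H_ta|\lesssim\sqrt\ve+\nu_n.
\]
Also $\E Y^p\le\mc C^pp!\sqrt\ve$ for integers $p\ge1$. By Bernstein's inequality, the average deviates from its mean by more than $x\le1$ with probability at most $2\exp(-cm\sqrt\ve x^2)$. Since $m\sqrt\ve/q\to\infty$, a union bound over a $1/4$-net of the sphere, of size at most $9^q$, gives $d(\hat{\mc H}(\Gamma^{(t)}),\mc H(\Gamma^{(t)}))=o_p(1)$. The map $\hat{\mc H}$ also contracts $d$ by $1/2$. Therefore $d(\hat\Gamma^{(t+1)},\Gamma^{(t+1)})\le d(\hat\Gamma^{(t)},\Gamma^{(t)})/2+o_p(1)$.
\end{proof}

\begin{lemma}\label{l:lin}
If $\mc D(N,\Sigma_t)\to0$ and $\|N\|_4\lesssim1$, then
\[
\E\|b_t(N)+H_tN\|^2\to0,\qquad q^{-1}\E\|Q_t(N)-H_t\|_F^2\to0.
\]
\end{lemma}

\begin{proof}
For $j=1,2$ define
\[
\Psi_j(R,\omega):=E_0\int g_t(y)^j\{1+(L-1)1\{y\ge\omega\}\}\,dy.
\]
These functions and their derivatives in $\omega$ are bounded. Substitute $y=s+X'e$ and use $|f(\ve s|R)-f_0|\le B\ve|s|$. Up to errors of norm $\lesssim\ve(1+\|e\|)$, the quantities $b_t(e)+H_te$ and $q^{-1/2}\{Q_t(e)-H_t\}$ equal
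\[
\Theta_1(e):=\E[f_0X\{\Psi_1(R,X'e)+JX'e/h_t\}],\qquad\Theta_2(e):=q^{-1/2}\E[f_0XX'\{\Psi_2(R,X'e)-J/h_t\}].
\]
Matrices carry the Frobenius norm in this proof.

Let $\omega\sim N(0,h_t^2)$ given $R$. Averaging over $\omega$ turns $1\{y\ge\omega\}$ into $\Phi(y/h_t)$, and the resulting factor cancels a denominator of $g_t$. Together with $\dot\Psi_1(R,\omega)=-E_0[(L-1)g_t(\omega)]$, this gives
\[
\E_\omega\Psi_1=E_0(L-1)=0,\qquad\E_\omega\dot\Psi_1=-J/h_t,\qquad\E_\omega\Psi_2=J/h_t.
\]
So the Hermite expansion of the expression in braces starts at degree two for $\Theta_1$ and at degree one for $\Theta_2$.

Take independent copies $R_1,R_2$. Given them, $X_1'\Sigma_t^{1/2}\zeta$ and $X_2'\Sigma_t^{1/2}\zeta$ have correlation $\rho_{12}:=X_1'\Sigma_tX_2/(h_{t,1}h_{t,2})$. Assumption \ref{a:cov}(a) gives $\|X_1'X_2\|_p\lesssim q^{1/2}$ and $\|\rho_{12}\|_p\lesssim q^{-1/2}$. Expanding the squared norms and using Mehler's formula,
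\begin{align*}
\E\|\Theta_1(\Sigma_t^{1/2}\zeta)\|^2&\lesssim\E[|X_1'X_2|\rho_{12}^2]\lesssim q^{-1/2},\\
\E\|\Theta_2(\Sigma_t^{1/2}\zeta)\|_F^2&\lesssim q^{-1}\E[(X_1'X_2)^2|\rho_{12}|]\lesssim q^{-1/2}.
\end{align*}
The first three derivatives of $\Theta_j$ are bounded uniformly in $q$; for $\Theta_2$, use that the Frobenius norm is at most $\sqrt q$ times the operator norm. Hence $(1+\|\Theta_j\|^2)^{1/2}$ lies in a fixed multiple of $\mc F$. Its expectation at $N$ tends to one, so $\Theta_j(N)=o_p(1)$. The bound $\|\Theta_j(N)\|\lesssim1+\|N\|$ gives convergence in $L_2$.
\end{proof}

Only subjects near the boundary affect (\ref{ideal}). To account for this, say that subject $i$ is \emph{pinned} at $s_i\in(-\infty,\infty]$ if $s_i$ is fixed, $R_i$ is drawn from its marginal law, and $(T_i,\delta_i)$ is drawn from $P_{1\{s_i\ge0\}}$. Since $f\le B$, for $Y\ge0$,
\begin{equation}\label{pin}
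\E Y\le B\ve\int\E[Y\text{ with $i$ pinned at }s_i]\,ds_i.
\end{equation}
Pinning at $\infty$ sets every $g_{t,i}$ to zero and keeps the centering terms in (\ref{ideal}). Write $Y^{-i}$ for the resulting value of $Y$, which does not depend on $O_i$. Put $D_iY:=Y-Y^{-i}$ and $w_i:=(1+|s_i|)^{-2}$.

\begin{lemma}\label{l:mom}
Suppose that at most two subjects in the main folds are pinned. For every $A$ and $p\ge4$, $\|N_A\|_p\lesssim1$. If $i$ is pinned, then $\sup_a\|a'D_iN_A\|_p\lesssim w_i/q$. Consequently,
\[
\|D_iN_A\|_p\lesssim w_iq^{-1/2},\qquad\big\|\,\|D_iN_A\|_\infty\big\|_p\lesssim w_iq^{-3/4}.
\]
\end{lemma}

\begin{proof}
The last two bounds follow from the bound on coordinates, by Minkowski's inequality and $\|x\|_\infty^4\le\sum_lx_l^4$. We prove the rest by induction on $|A|$, starting from Lemma \ref{l:local}(c) and $D_iN_\emptyset=0$.

For an unpinned subject and fixed $e,\tilde e$, (\ref{pin}) gives
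\[
\E|a'Xg_t(s+X'e)|^p\lesssim\ve,\qquad\E|a'X\{g_t(s+X'e)-g_t(s+X'\tilde e)\}|^p\lesssim\ve\|e-\tilde e\|^p.
\]
Similarly, $b_t$ is bounded and Lipschitz. Given everything outside $I_k$, the unpinned subjects of $I_k$ contribute independent centered terms to (\ref{ideal}). Apply Rosenthal's inequality, with $m\ve\le q$ and $\|\Sigma_t\|\lesssim1/q$. These subjects contribute $\lesssim q^{-1/2}$ to $\|a'N_A\|_p$, and $\lesssim q^{-1/2}\|D_iN_{A\setminus k}\|_p\lesssim w_i/q$ to $\|a'D_iN_A\|_p$.

Each pinned subject adds a vector of norm $\lesssim q^{-1/2}$ to $N_A$. If $i\in I_k$, its own contribution to $|a'D_iN_A|$ is $\lesssim|a'\Sigma_tX_i|\,w_i(1+|X_i'N_{A\setminus k}|)^2$. Another pinned subject $j\in I_k$ contributes $\lesssim|a'\Sigma_tX_j||X_j'D_iN_{A\setminus k}|+\ve q^{-1}\|D_iN_{A\setminus k}\|$. In each case the subject's covariates are independent of the quantities indexed by $A\setminus k$. Both contributions therefore have $L_p$ norm $\lesssim w_i/q$.
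\end{proof}

\begin{lemma}\label{l:stein}
$\mc D(N_A,\Sigma_{|A|})\to0$ for every $A\subset\{1,\dots,K\}$.
\end{lemma}

\begin{proof}
We use induction on $t=|A|$. The case $t=0$ is Lemma \ref{l:local}(c). The double differencing below parallels Stein's method for Skorohod integrals (Last et al., 2024).

Write $N=N_A$. For $F\in\mc F$ and $0<x<1$, put $\mathsf v(e):=x^{-1/2}\E\nabla F(\sqrt xe+\sqrt{1-x}\,\Sigma_t^{1/2}\zeta_1)$, where $\zeta_1$ is an independent copy of $\zeta$. Its Jacobian $\mathsf M$ satisfies $\|\mathsf M\|\le1$ and $\|\mathsf M(e)-\mathsf M(\tilde e)\|\le\sqrt q\|e-\tilde e\|_\infty$. By Gaussian integration by parts, twice the derivative of $\E F(\sqrt xN+\sqrt{1-x}\,\Sigma_t^{1/2}\zeta_1)$ in $x$ is
\begin{equation}\label{stein}
\E[N'\mathsf v(N)]-\E\tr\{\Sigma_t\mathsf M(N)\}.
\end{equation}
It suffices to show that (\ref{stein}) tends to zero uniformly in $F$ and $x$.

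For $i\in I_k$ with $k\in A$, let $N^{[i]}:=N_{A\setminus k}$ and
\[
g_i:=g_{t-1,i}(s_i+X_i'N^{[i]}),\qquad\Upsilon_i:=\Sigma_tX_ig_i,\qquad\bar\Upsilon_i:=\Upsilon_i-\ve\Sigma_tb_{t-1}(N^{[i]}).
\]
Then $N=\sum_i\bar\Upsilon_i$ and $\|\bar\Upsilon_i\|\lesssim q^{-1/2}$. Moreover, $\bar\Upsilon_i$ has mean zero when only $O_i$ is integrated out. Hence $\E[\bar\Upsilon_i'\mathsf v(N^{-i})]=0$, and a Taylor expansion gives
\begin{equation}\label{taylor}
\E[N'\mathsf v(N)]=\sum_i\E[\Upsilon_i'\mathsf M(N^{-i})D_iN]+O(q^{-1/4}).
\end{equation}
Indeed, by (\ref{pin}), Lemma \ref{l:mom} and $n\ve=q$, the remainder is
\[
\lesssim\sum_i\E\big[\|D_iN\|\,\|D_iN\|_\infty\big]\lesssim q\cdot q^{-1/2}q^{-3/4}.
\]
Replacing $\bar\Upsilon_i$ by $\Upsilon_i$ costs $O(\ve q^{-1/2})$. Now $D_iN=\Upsilon_i+\sum_jD_i\bar\Upsilon_j$, where $j$ runs over the folds in $A$ that do not contain $i$.

\underline{(a) The diagonal terms.}
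Integrating out $O_i$,
\[
\sum_i\E[\Upsilon_i'\mathsf M(N^{-i})\Upsilon_i]=\ve\sum_i\E\tr\{\Sigma_t\mathsf M(N^{-i})\Sigma_tQ_{t-1}(N^{[i]})\}.
\]
Replacing $Q_{t-1}$ by $H_{t-1}$ costs $\lesssim q^{-1/2}\max_k\E\|Q_{t-1}(N_{A\setminus k})-H_{t-1}\|_F$. This is $o(1)$ by Lemma \ref{l:lin} and the induction hypothesis. Since $tm\ve\Sigma_tH_{t-1}=I$, what remains is the average over $i$ of $\E\tr\{\Sigma_t\mathsf M(N^{-i})\}$. By Lemma \ref{l:mom}, it differs from $\E\tr\{\Sigma_t\mathsf M(N)\}$ by $o(1)$.

\underline{(b) The cross terms.}
Let $i$ and $j$ lie in different folds. The vector $D_i\bar\Upsilon_j$ has mean zero when only $O_j$ is integrated out. We may therefore subtract $(\Upsilon_i^{-j})'\mathsf M(N^{-i,-j})$ from its coefficient:
\[
\E[\Upsilon_i'\mathsf M(N^{-i})D_i\bar\Upsilon_j]=\E\big[\{(D_jg_i)X_i'\Sigma_t\mathsf M_0+g_iX_i'\Sigma_t\mathsf M_1\}D_i\bar\Upsilon_j\big],
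\]
where $\mathsf M_0:=\mathsf M(N^{-i,-j})$ and $\mathsf M_1:=\mathsf M(N^{-i})-\mathsf M_0$. Also
\[
D_i\bar\Upsilon_j=\Sigma_tX_jD_ig_j-\ve\Sigma_tD_ib_{t-1}(N^{[j]}).
\]
Pin $i$ and $j$. Lemma \ref{l:mom} gives the following bounds in every $L_p$:
\[
|D_jg_i|\lesssim w_jq^{-1/2},\quad|D_ig_j|\lesssim w_iq^{-1/2},\quad\|\mathsf M_1\|\lesssim w_jq^{-1/4},\quad\|D_ib_{t-1}(N^{[j]})\|\lesssim w_iq^{-1/2}.
\]
Since $X_i$ is independent of $(X_j,\mathsf M_0,\mathsf M_1)$, we also have, in every $L_p$,
\[
|X_i'\Sigma_t\mathsf M_0\Sigma_tX_j|\lesssim q^{-3/2},\qquad|X_i'\Sigma_t\mathsf M_1\Sigma_tX_j|\lesssim w_jq^{-7/4}.
\]
By H\"older's inequality, each of the four products has expected absolute value $\lesssim w_iw_jq^{-9/4}$. Applying (\ref{pin}) twice bounds the sum of all cross terms by a multiple of $(n\ve)^2q^{-9/4}=q^{-1/4}$.

Together with (\ref{taylor}), parts (a) and (b) show that (\ref{stein}) tends to zero.
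\end{proof}

\begin{lemma}\label{l:info}
For every $\alpha\in(0,1)$ there is a sequence $\rho_n\ge1$, taking finitely many values, such that under the prior (\ref{prior}), with the censoring times revealed,
\[
\mathrm I(\psi;O_{n+1}|\mc O_n)\ge(1-\alpha)q/n\quad\text{for all large }n.
\]
\end{lemma}

\begin{proof}
Let $\mathrm I(\rho,N)$ be the mutual information between $\zeta_0$ and $N$ observations under (\ref{prior}). Put $\lambda:=1+\alpha$.

\underline{(a) Scale invariance.}
We claim that, for fixed $\rho$,
\begin{equation}\label{inv}
\mathrm I(\rho,\lfloor\lambda n\rfloor)=\mathrm I(\lambda\rho,n)+o(q).
\end{equation}
Let $z:=S/(\ve\rho)$, so that $G(\psi)=1\{z+q^{-1/2}X'\zeta_0\ge0\}$. The design points $(z_i,R_i)$ are independent of $\zeta_0$. Given them, the mutual information is a function of the design that does not involve $\rho$. The outcomes are conditionally independent given $\zeta_0$. Adding a point $(z,R)$ therefore increases this function by a nonnegative amount that is at most the entropy of its label. That entropy is at most $\mc Ce^{-|z|}$. In particular, $\mathrm I(1,n)\le\mc Cq$.

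On either side of (\ref{inv}), the points with $|z|>z_0$ contribute at most $\mc C\rho qe^{-z_0}$. On $\{|z|\le z_0\}$, both designs have mean measure $q\lambda\rho\{f_0+o(1)\}\,dz\,d\PP(R)$. The numbers of points there are binomial, with means differing by $o(q)$ and variances $O(q)$. Given these numbers, the points are independent, and their two laws are at total variation distance $o(1)$. The designs can thus be coupled so that the expected number of unmatched points with $|z|\le z_0$ is $o(q)$. Letting $z_0\to\infty$ proves (\ref{inv}).

\underline{(b) Choice of scale.}
For fixed $\rho$, the estimator $\check\psi$ yields an estimator of $\zeta_0$ with mean squared error $q\E\|\check e\|^2/\rho^2$. The Gaussian rate-distortion bound and (\ref{mom}), which holds for every fixed $\rho$, give
\[
\mathrm I(\rho,n)\ge\frac q2\log\frac{\rho^2}{\E\|\check e\|^2}\ge q(\log\rho-\mc C)
\]
for large $n$. Hence, for a fixed integer $k_0$,
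\[
\sum_{k=0}^{k_0-1}\{\mathrm I(\lambda^{k+1},n)-\mathrm I(\lambda^k,n)\}\ge q(k_0\log\lambda-\mc C).
\]
Take $k_0$ large and use $\log\lambda\ge\alpha-\alpha^2/2$. By (\ref{inv}), for all large $n$ some $\rho_n\in\{1,\lambda,\dots,\lambda^{k_0-1}\}$ satisfies
\[
\mathrm I(\rho_n,\lfloor\lambda n\rfloor)-\mathrm I(\rho_n,n)\ge q\alpha(1-\alpha).
\]
The left-hand side is a sum of at most $\alpha n$ increments $\mathrm I(\rho_n,N+1)-\mathrm I(\rho_n,N)$. These are nonincreasing in $N$, because the observations are conditionally independent and identically distributed. The first increment is therefore at least $(1-\alpha)q/n$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amari, S. (1993). A universal theorem on learning curves. \emph{Neural Networks} 6, 161--166.

Andersen, P. K. and Gill, R. D. (1982). Cox's regression model for counting processes: a large sample study. \emph{Ann. Statist.} 10, 1100--1120.

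Aubin, B., Krzakala, F., Lu, Y. M. and Zdeborov\'a, L. (2020). Generalization error in high-dimensional perceptrons: approaching Bayes error with convex optimization. arXiv:2006.06560.

Awasthi, P., Balcan, M.-F. and Long, P. M. (2017). The power of localization for efficiently learning linear separators with noise. \emph{J. ACM} 63(6).

Barbier, J., Krzakala, F., Macris, N., Miolane, L. and Zdeborov\'a, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. \emph{Proc. Natl. Acad. Sci.} 116, 5451--5460.

Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10, 672--688.

Bylander, T. (1994). Learning linear threshold functions in the presence of classification noise. \emph{Proc. COLT}.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.

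Cohen, M. B. and Peng, R. (2015). $\ell_p$ row sampling by Lewis weights. \emph{Proc. STOC}.

Deng, Y., Cai, J. and Zeng, D. (2022). Maximum likelihood estimation for Cox proportional hazards model with a change hyperplane. \emph{Statist. Sinica} 32, 983--1006.

Haussler, D., Kearns, M. and Schapire, R. E. (1994). Bounds on the sample complexity of Bayesian learning using information theory and the VC dimension. \emph{Machine Learning} 14, 83--113.

Kang, C., Cho, H., Song, R., Banerjee, M., Laber, E. B. and Kosorok, M. R. (2025). Inference for change-plane regression. arXiv:2206.06140.

Last, G., Molchanov, I. and Schulte, M. (2024). Normal approximation of Kabanov--Skorohod integrals on Poisson spaces. \emph{J. Theoret. Probab.} 37.

Lewis, D. R. (1978). Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63, 207--212.

Mukherjee, D., Banerjee, M. and Ritov, Y. (2022). On robust learning in the canonical change point problem under heavy tailed errors in finite and growing dimensions. arXiv:2105.11591.

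Mukherjee, D., Banerjee, M., Mukherjee, D. and Ritov, Y. (2023). Asymptotic normality of a change plane estimator in fixed dimension with near-optimal rate. arXiv:2001.06955.

Ohnishi, Y. and Li, F. (2026). Bayesian change-plane regression. arXiv:2604.23851.

Opper, M. and Haussler, D. (1991). Generalization performance of Bayes optimal classification algorithm for learning a perceptron. \emph{Phys. Rev. Lett.} 66, 2677--2680.

Opper, M. and Winther, O. (2000). Gaussian processes for classification: mean-field algorithms. \emph{Neural Comput.} 12, 2655--2684.

Pons, O. (2003). Estimation in a Cox regression model with a change-point according to a threshold in a covariate. \emph{Ann. Statist.} 31, 442--463.

Prentice, R. L. (1978). Linear rank tests with right censored data. \emph{Biometrika} 65, 167--179.

Rangan, S. (2011). Generalized approximate message passing for estimation with random linear mixing. \emph{Proc. IEEE ISIT}.

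Seo, M. H. and Linton, O. (2007). A smoothed least squares estimator for threshold regression models. \emph{J. Econometrics} 141, 704--735.

Takeishi, S. (2021). Asymptotic properties of the maximum smoothed partial likelihood estimator in the change-plane Cox model. arXiv preprint.

Wei, S. and Kosorok, M. R. (2018). The change-plane Cox model. \emph{Biometrika} 105, 891--903.

Yu, P. (2012). Likelihood estimation and inference in threshold regression. \emph{J. Econometrics} 167, 274--294.

Zhang, C., Shen, J. and Awasthi, P. (2020). Efficient active learning of sparse halfspaces with arbitrary bounded noise. arXiv:2002.04840.
\endgroup

\end{document}
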